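\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{nonum-theorem}{Theorem}
\newtheorem*{nonum-corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\Pt}{\operatorname{Pt}}
\newcommand{\vol}{\operatorname{vol}}

\title{Rationality theorem for spherical scissors congruence\\ with mixed dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider spherical polyhedra of all dimensions up to cutting and
isometry, with no piece discarded. We prove that their Grothendieck
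group is torsion-free and that the corresponding higher homology groups
are $\Q$-vector spaces. It follows that two polyhedra have
equidecomposable multiples if and only if they become equidecomposable
after one simplex is added to each. The corresponding problem in a
fixed dimension is not settled.
\end{abstract}

\section{Introduction}

We begin with what is known about torsion and divisibility in scissors
congruence.

Jessen and Thorup \cite{JT} and Sah \cite{Sah} proved that the scissors
congruence group $\cP(E^n)$ of Euclidean polytopes is a real vector space
for $n\ge1$. Their arguments use dilations, which do not exist in the
other two geometries. Dupont and Sah \cite{DS} proved that $\cP(H^3)$ is
divisible. The groups $\cP(H^3)$ and $\cP(S^3)$ are also torsion-free, but
the proof passes through the homology of $SL_2(\mathbb C)$ and Suslin's
results on $K_3$; see \cite{Du}. In arbitrary dimension it is classical
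that $\cP(S^n)$ is $2$-divisible for $n\ge1$. Whether these groups are always
torsion-free and divisible is an old open problem, for which we refer to
\cite{Sah,Du}.

Zakharevich \cite{Za} introduced higher scissors congruence groups as the
homotopy groups of a spectrum. For $S^{n-1}$ the homology of this
spectrum is $H_*(O(n),\Pt(\R^n))$, where $O(n)$ is discrete and
$\Pt(\R^n)$ is the module of polytopes in the unit sphere
\cite{BGMMZ,Ma}. Malkiewich \cite{Ma} proved that the higher Euclidean
groups are rational.

In all these theories pieces of lower dimension are ignored. Goodwillie
\cite{Go} studied the version in which they are kept. His group $L_n$ is
generated by the polyhedral cones of every dimension in $\R^n$, and
$\cP(S^{n-1})$ is the cokernel of $L_{n-1}\to L_n$.

We solve the torsion problem, together with its analogue in higher
degrees, for spherical polyhedra of all dimensions taken together. In
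Section~2 we define their scissors congruence complex $X$. It is filtered
by dimension, and
\[
H_0(F_nX)=L_n,\qquad H_i(F_nX/F_{n-1}X)=H_i(O(n),\Pt(\R^n)).
\]

\begin{nonum-theorem}
The group $H_0(X)=\varinjlim L_n$ is torsion-free, and $H_i(X)$ is a
$\Q$-vector space for every $i>0$. The kernel of $L_n\to H_0(X)$ is
exactly the torsion subgroup of $L_n$.
\end{nonum-theorem}

Write $A\sim B$ if the spherical polyhedra $A$ and $B$ can be partitioned
into finitely many pairwise congruent polyhedra. Write $mA$ for the
disjoint union of $m$ copies of $A$.

\begin{nonum-corollary}
Let $A$ and $B$ have dimension at most $n$. If $mA\sim mB$ for some
$m\ge1$, then $A\sqcup\sigma\sim B\sqcup\sigma$ for every simplex $\sigma$
of dimension at least $m(n+1)-1$, however small. Conversely, if
$A\sqcup\sigma\sim B\sqcup\sigma$ for some $\sigma$, then $mA\sim mB$ for
some $m\ge1$.
\end{nonum-corollary}

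The converse uses only exterior angles and is essentially known. The
rest is deduced from the following statement with finite coefficients.

\begin{nonum-theorem}
For every prime $p$, every $n\ge0$ and every $i>0$, the map
\[
H_i(F_nX\otimes\Z/p)\longrightarrow H_i(F_{pn}X\otimes\Z/p)
\]
is zero.
\end{nonum-theorem}

These results fall short of the classical problem. We do not show that
the simplex $\sigma$ can be removed, so we do not obtain that $\cP(S^n)$
itself is torsion-free. Nor do we prove divisibility by odd primes in
degree zero. Corollary~\ref{classical} states what does follow for
$\cP(S^n)$.

The complex $X$ is modelled on the homology complex of an \'etale
groupoid \cite{Mat}. The new point is a choice of coordinates which makes
it a strictly commutative simplicial ring whose Frobenius modulo $p$ is
homotopic to the identity. We then use the known fact that Frobenius
kills the higher homotopy groups of a simplicial commutative
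$\Z/p$-algebra \cite[\S11]{BS}.

Section~2 constructs $X$ and identifies the homology of its graded
pieces. Section~3 proves the statements above. The Appendix gives the
argument with exterior angles, which is due to McMullen \cite{Mc} and
Goodwillie \cite{Go}.

\section{The complex of cones}

Vector spaces are real and finite-dimensional, and orthogonal groups are
discrete.

\begin{definition}
A subset of a vector space $V$ is \emph{conical} if it is a finite Boolean
combination of closed half-spaces through the origin. Let $C(V)$ be the
group of functions $V\to\Z$ with finitely many values and conical level
sets. It is generated by the indicator functions of closed convex
polyhedral cones. Let $\Pt(V)$ be its quotient by the functions supported
on finitely many proper subspaces. Define the groups of coinvariants
\[
L_n=C(\R^n)_{O(n)},\qquad P_n=\Pt(\R^n)_{O(n)},
\]
and let $t\colon L_{n-1}\to L_n$ be extension by zero. For $n\ge1$ we have
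$P_n=L_n/tL_{n-1}=\cP(S^{n-1})$, and $P_0=L_0=\Z$.
\end{definition}

\begin{definition}
A \emph{spherical polyhedron} is a finite formal disjoint union of
intersections of conical sets with unit spheres. Congruences of pieces
are induced by linear isometries of their spans. Let $G_n$ be the
Grothendieck group of the $\sim$-classes of spherical polyhedra of
dimension at most $n$, under disjoint union. Put $G=\varinjlim G_n$.
\end{definition}

Thus $[A]=[B]$ in $G_n$ if and only if $A\sqcup Z\sim B\sqcup Z$ for some $Z$
with $\dim Z\le n$. There is an isomorphism, compatible with $t$,
\begin{equation}\label{LG}
L_{n+1}\simeq\Z\oplus G_n,\qquad
f\longmapsto\Bigl(f(0),\ \sum_{a\in\Z}a\,[f^{-1}(a)\cap S^n]\Bigr).
\end{equation}
To obtain the inverse on $G_n$, cut a polyhedron into pieces, move each
piece into $S^n$, and take the cone over it without its vertex. This is
well defined because an isometry between subspaces of $\R^{n+1}$ extends
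to $\R^{n+1}$.

For a map $\varphi$ which is finite-to-one on the support of a function
$f$, we write $(\varphi_*f)(y)=\sum_{\varphi(x)=y}f(x)$.

\begin{construction}
Let $D$ be the set of finite multisets of non-zero real numbers. It is a
commutative monoid under the union $\uplus$ of multisets. Listing the
elements in decreasing order gives
\[
D=\coprod_{r\ge0}D_r,\qquad
D_r=\{y\in(\R\setminus0)^r: y^1\ge\dots\ge y^r\}\subset\R^r .
\]
Call a linear subspace $U\subset\R^{r_0}\times\dots\times\R^{r_k}$
\emph{isometric} if $|y_0|=\dots=|y_k|$ for all $(y_0,\dots,y_k)\in U$,
where $|\cdot|$ is the Euclidean norm.

Let $F_nX_k$ be the group of functions $D^{k+1}\to\Z$ generated by the
indicator functions of conical sets
\[
K\subset U\cap(D_{r_0}\times\dots\times D_{r_k}),
\qquad U\text{ isometric},\quad\dim U\le n .
\]
Put $X_k=\bigcup_nF_nX_k$ and $F_{-1}X_k=0$. The faces and degeneracies
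are the push-forwards along the maps which omit or repeat one of
$y_0,\dots,y_k$. The product is convolution in the monoid $D^{k+1}$:
\[
(f*g)(y)=\sum_{y'\uplus y''=y}f(y')g(y'').
\]
This is a finite sum. The letter $X$ also denotes the chain complex whose
differential is the alternating sum of the faces.
\end{construction}

\begin{proposition}\label{ring}
$X$ is a simplicial commutative ring. Each $F_nX$ is a simplicial
subgroup, and $F_nX*F_{n'}X\subset F_{n+n'}X$. The group $F_nX_k$ is
torsion-free, and $F_nX_k/p$ embeds in the group of functions
$D^{k+1}\to\Z/p$.
\end{proposition}

\begin{proof}
An isometric subspace projects injectively to each factor. So omitting
or repeating a factor maps it isomorphically onto an isometric subspace.
Hence the simplicial operators preserve $F_nX$.

Let $K\subset U$ and $K'\subset U'$ be as in the construction. Then
$1_K*1_{K'}$ is the push-forward of $1_{K\times K'}$ along $\uplus$. In
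each of the $k+1$ factors, this map concatenates two lists and sorts the
result. Break ties by position, and cut $K\times K'$ into finitely many
conical pieces on which all the sorting permutations are constant. On
each piece $\uplus$ is the restriction of a linear injection of
$U\times U'$. The image of this injection is isometric, since
$|y\uplus y'|^2=|y|^2+|y'|^2$. This proves the statement on products.

The simplicial operators are multiplicative because they are
push-forwards along homomorphisms of monoids. Finally, if $f\in F_nX_k$
and $a\ne0$, then the indicator function of $f^{-1}(a)$ lies in $F_nX_k$.
So if all values of $f$ are divisible by $p$, then $f/p\in F_nX_k$.
\end{proof}

\begin{proposition}\label{homology}
\textup{1)} There are isomorphisms $H_0(F_nX)\simeq L_n$, under which the
inclusion $F_{n-1}X\subset F_nX$ induces $t$.

\textup{2)} $H_i(F_nX/F_{n-1}X)\simeq H_i(O(n),\Pt(\R^n))$ for all $i\ge0$.
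\end{proposition}

\begin{proof}
1) Let $s\colon\R^n\to D$ send a vector to the multiset of its non-zero
coordinates. There is a finite conical partition of $\R^n$ such that on
each piece $s$ is the restriction of a linear isometric embedding of the
span of that piece. So $s_*$ maps $C(\R^n)$ to $F_nX_0$. For $g\in O(n)$,
the push-forward of $f$ along $u\mapsto(s(u),s(gu))$ lies in $F_nX_1$, and
its boundary is $s_*g_*f-s_*f$. We get a map $L_n\to H_0(F_nX)$.

In the other direction, send a generator $1_K$, $K\subset U$, to the class
of $1_{\iota K}$, where $\iota\colon U\to\R^n$ is any isometric embedding.
This is independent of $\iota$ and additive under subdivision, so it
defines a map $F_nX_0\to L_n$. It kills boundaries, because the two
projections of a subset of an isometric subspace are congruent.

The composite on $L_n$ is the identity. So is the other composite, since
the graph of $s\iota$ over $K$ is a chain in $F_nX_1$ with boundary
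$s_*1_{\iota K}-1_K$.

2) Put $V=\R^n$. Let $E$ be the set of all linear isometric embeddings
$e\colon V\to\R^r$, $r\ge0$, and put $V_e=e^{-1}(D_r)$. For a conical set
$K\subset V$, let $\Pt(K)\subset\Pt(V)$ be the image of the functions
supported on $K$. Consider the \v Cech complex
\[
Y_k=\bigoplus_{(e_0,\dots,e_k)\in E^{k+1}}
\Pt(V_{e_0}\cap\dots\cap V_{e_k}).
\]
The isometric subspaces of dimension $n$ are the images of the maps
$(e_0,\dots,e_k)$, and they correspond bijectively to the $O(n)$-orbits in
$E^{k+1}$. Two different such subspaces meet in smaller dimension.
Therefore $F_nX/F_{n-1}X\simeq Y_{O(n)}$.

Let $E_0\subset E$ consist of the $n!$ permutations of the coordinates.
The sets $V_e$, $e\in E_0$, partition $V$ outside finitely many
hyperplanes. Hence
\[
(f;e_0,\dots,e_k)\longmapsto\sum_{e\in E_0}(f\cdot1_{V_e};e,e_0,\dots,e_k)
\]
is a contracting homotopy of the augmented complex $Y\to\Pt(V)$. The
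group $O(n)$ acts freely on $E^{k+1}$, so each $Y_k$ is induced from the
trivial subgroup. Thus $Y$ is a resolution of $\Pt(V)$ by acyclic
$O(n)$-modules, and $Y_{O(n)}$ computes $H_*(O(n),\Pt(V))$.
\end{proof}

To pass from Grothendieck groups to actual decompositions we use
Zylev's argument \cite{Zy}. We check that it works when no pieces are
discarded.

\begin{lemma}\label{zylev}
If $A\sqcup Z\sim B\sqcup Z$ and $\dim Z\le\dim B$, then $A\sim B$.
\end{lemma}

\begin{proof}
Let $N=\dim B$. For $N\le0$ it suffices to count points. Let $N\ge1$, and
let $\vol$ be the $N$-dimensional volume.

We first show that if $Q$ and $W$ have dimension at most $N$ and
$4^N\vol Q<\vol W$, then $Q\sim Q'$ for some $Q'\subset W$. Place the
pieces of $Q$ and $W$ in separate copies of $S^N$. Let $b(r)$ be the volume
of a ball of radius $r$, and let $r\to0$.

A maximal $r$-separated subset of $Q$ has at most $(\vol Q+o(1))/b(r/2)$
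points. Its Voronoi cells, with ties broken by an ordering, cut $Q$ into
that many polyhedra, each contained in an open ball of radius $r$. Next
take a maximal $2r$-separated set among the points whose open $r$-ball
lies in $W$. It gives at least $(\vol W-o(1))/b(2r)$ disjoint open
$r$-balls in $W$. Since $b(2r)/b(r/2)\to4^N$, for small $r$ there are more
balls than pieces, and the claim follows.

Cut $Z$ into pieces of volume less than $\vol B/(4^N+1)$. Cancelling them
one at a time, we may assume that $Z$ itself satisfies this bound. Let
$\varphi\colon A\sqcup Z\to B\sqcup Z$ be a piecewise congruence. Then
$W=B\setminus\varphi(Z)$ has volume greater than $4^N\vol Z$, so it
contains some $Z'\sim Z$. Compose $\varphi$ with a piecewise congruence
exchanging $\varphi(Z)$ and $Z'$, and then with one exchanging $Z'$ and
$Z$. The composite maps $Z$ onto $Z$, and hence $A$ onto $B$.
\end{proof}

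\section{Rationality theorem}

\begin{theorem}\label{main}
For every prime $p$, every $n\ge0$ and every $i>0$, the map
$H_i(F_nX/p)\to H_i(F_{pn}X/p)$ is zero.
\end{theorem}

\begin{corollary}\label{rational}
\textup{1)} $H_0(X)$ is torsion-free, and $H_i(X)$ is uniquely divisible
for $i>0$. In particular $G$ is torsion-free.

\textup{2)} If $x\in L_n$ and $mx=0$ with $m\ge1$, then $t^{(m-1)n}x=0$.

\textup{3)} The kernel of $L_n\to H_0(X)$ is the torsion subgroup of $L_n$.
\end{corollary}

\begin{proof}
By Proposition~\ref{ring} there are exact sequences
\[
0\to H_i(F_nX)/p\to H_i(F_nX/p)\to H_{i-1}(F_nX)[p]\to0,
\]
compatible with increasing $n$. For $i>0$ the middle term vanishes in
the limit. This proves 1).

For $m=p$, statement 2) follows from the sequence with $i=1$ and
Proposition~\ref{homology}. If $m=pm'$, apply this case to $m'x$. It shows
that $t^{(p-1)n}x\in L_{pn}$ is killed by $m'$. By induction on $m$, this
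element vanishes in $L_{m'pn}$.

By 1) the kernel in 3) contains the torsion subgroup. The opposite
inclusion is Theorem~\ref{angles} of the Appendix.
\end{proof}

\begin{corollary}
Let $A$ and $B$ be spherical polyhedra of dimension at most $n$. If
$mA\sim mB$ with $m\ge1$, then $A\sqcup\sigma\sim B\sqcup\sigma$ for every
polyhedron $\sigma$ of dimension at least $m(n+1)-1$. If
$A\sqcup\sigma\sim B\sqcup\sigma$ for some polyhedron $\sigma$, then
$mA\sim mB$ for some $m\ge1$.
\end{corollary}

\begin{proof}
Suppose $mA\sim mB$. By \eqref{LG} and Corollary~\ref{rational},
$[A]=[B]$ in $G_{m(n+1)-1}$. So $A\sqcup Z\sim B\sqcup Z$ for some $Z$ with
$\dim Z\le\dim\sigma$. Add $\sigma$ to both sides and cancel $Z$ by
Lemma~\ref{zylev}.

For the converse we may assume $\dim A\le\dim B=n$. The class
$[A]-[B]\in G_n$ vanishes in $G$, so it is killed by some $m\ge1$. Then
$mA\sqcup Z\sim mB\sqcup Z$ with $\dim Z\le n$, and Lemma~\ref{zylev}
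applies again.
\end{proof}

\begin{corollary}\label{classical}
Let $\overline G_n$ be the image of $G_n$ in $G$, and let $n\ge1$. The
kernel of the surjection
\[
\cP(S^n)\longrightarrow\overline G_n/\overline G_{n-1}
\]
is a torsion group. It contains all the $2$-primary torsion of
$\cP(S^n)$. It contains all the $p$-primary torsion if $\cP(S^j)$ is
$p$-divisible for $1\le j<n$.
\end{corollary}

\begin{proof}
The group $\cP(S^n)$ is the cokernel of $t\colon G_{n-1}\to G_n$. So by
Corollary~\ref{rational} the kernel in question is the image of the
torsion subgroup of $G_n$.

Let $G_j^0\subset G_j$ be the kernel of the additive Euler characteristic.
Then $G_0^0=0$. Since a point has Euler characteristic $1$, the sequence
$G_{j-1}^0\to G_j^0\to\cP(S^j)\to0$ is exact for $j\ge1$. Under the last
hypothesis, induction on $j$ shows that $G_{n-1}^0$ is $p$-divisible.
Let $x\in\cP(S^n)$ with $p^ax=0$, and lift $x$ to $\tilde x\in G_n^0$. Then
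$p^a\tilde x=t(p^ay)$ for some $y\in G_{n-1}^0$. So $\tilde x-ty$ is a
torsion element lifting $x$.

For $p=2$ the hypothesis always holds, by the following classical
argument. Let $o$ be the centre of the sphere inscribed in a simplex, and
let $o_a$ be its point of contact with the facet $\Phi_a$. The simplex is
subdivided into the simplices spanned by $o$, $o_a$ and
$\Phi_a\cap\Phi_b$, for $a\ne b$. The pieces indexed by $(a,b)$ and $(b,a)$
are mirror images of each other.
\end{proof}

\medskip\noindent
\emph{Idea of the proof of Theorem~\ref{main}.}
The cyclic group of order $p$ acts by isometries on the power $K^p$ of a
cone $K$. It acts freely outside the diagonal, and the diagonal is
congruent to $K$. So modulo $p$ the $p$-th power should be the identity.
On the other hand, in a simplicial commutative $\Z/p$-algebra the $p$-th
power is zero on higher homotopy groups. We recorded points by
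\emph{unordered} lists of coordinates so that both statements hold in the
same complex.

\begin{proof}[Proof of Theorem~\ref{main}]
Define $j\colon D\to D$ by dividing each entry of a multiset by $\sqrt p$
and repeating it $p$ times. On $D_r$ this is the restriction of a linear
isometric embedding $\R^r\to\R^{pr}$. Applying $j$ in all the factors of
$D^{k+1}$, we get a simplicial endomorphism $j_*$ of $F_nX$.

We identify the homology of a simplicial abelian group with its homotopy
groups. The proof consists of three lemmas.

\begin{lemma}\label{prism}
The endomorphism $j_*$ of $F_nX$ is chain homotopic to the identity.
\end{lemma}

\begin{lemma}\label{frob}
For $f\in F_nX_k$ we have $f^{*p}=j_*f$ in $F_{pn}X_k/p$.
\end{lemma}

\begin{lemma}\label{null}
The simplicial map $F_nX/p\to F_{pn}X/p$, $f\mapsto f^{*p}$, is zero on
$\pi_i$ for $i>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{prism}]
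For $0\le l\le k$ put
\[
h_l(y_0,\dots,y_k)=(y_0,\dots,y_l,jy_l,\dots,jy_k).
\]
On $D_{r_0}\times\dots\times D_{r_k}$ this is the restriction of a linear
injection which takes isometric subspaces to isometric subspaces. So
$h=\sum_l(-1)^l(h_l)_*$ maps $F_nX_k$ to $F_nX_{k+1}$. The usual prism
identity gives $\partial h+h\partial=j_*-\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{frob}]
For $y\in D^{k+1}$ we have the finite sum
\[
f^{*p}(y)=\sum_{z_1\uplus\dots\uplus z_p=y}f(z_1)\cdots f(z_p).
\]
Cyclic permutation of $(z_1,\dots,z_p)$ preserves both the index set and
the summands. Every non-constant tuple has an orbit of length $p$. Hence
\[
f^{*p}(y)\equiv\sum_{z^{\uplus p}=y}f(z)^p
\equiv\sum_{z^{\uplus p}=y}f(z)\pmod p .
\]
Now $z^{\uplus p}=j(\sqrt p\,z)$, and $f(\sqrt p\,z)=f(z)$ because the level
sets of $f$ are conical. So the last sum is $(j_*f)(y)$. Both $f^{*p}$ and
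$j_*f$ lie in $F_{pn}X_k$. By Proposition~\ref{ring} they are equal in
$F_{pn}X_k/p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{null}]
This is the argument of \cite[\S11]{BS}, with the filtration taken into
account. Represent a class by a pointed simplicial map
$z\colon\Sigma\to F_nX/p$, where $\Sigma=\Delta^i/\partial\Delta^i$. By
Proposition~\ref{ring}, the formula
\[
(a_1,\dots,a_p)\longmapsto z(a_1)*\dots*z(a_p)
\]
defines a simplicial map $\Sigma^p\to F_{pn}X/p$. It vanishes when one of
the $a_l$ is the base point. So $z^{*p}$ factors as
\[
\Sigma\xrightarrow{\ \mathrm{diag}\ }\Sigma^{\wedge p}
\longrightarrow F_{pn}X/p .
\]
The realization of $\Sigma^{\wedge p}$ is a sphere of dimension $pi>i$.
Hence the first map is null-homotopic after realization.
\end{proof}

By Lemma~\ref{prism}, the inclusion $F_nX/p\to F_{pn}X/p$ induces the same
map on homology as its composite with $j_*$. By Lemma~\ref{frob} this
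composite is the $p$-th power map. By Lemma~\ref{null} it is zero on
homology in positive degrees.
\end{proof}

\section{Appendix}

We claim no novelty for the next statement; compare \cite{Mc,Go}.

\begin{theorem}\label{angles}
If $x\in L_n$ and $t^ax=0$ for some $a\ge0$, then $x$ has finite order.
\end{theorem}

\begin{proof}
Let $K$ be a closed convex polyhedral cone in a Euclidean space $V$, and
let $K^\vee=\{\xi:\langle\xi,K\rangle\ge0\}$. For $d\ge0$ put
\[
\rho_d(K)=\sum_{U\subset V,\ \dim U=d}
[K\cap U]\otimes\gamma_{U^\perp}(K^\vee\cap U^\perp)\ \in\ P_d\otimes_\Z\R ,
\]
where $\gamma_{U^\perp}$ is the standard Gaussian probability measure on
$U^\perp$.

This sum is finite. Indeed, if the term of $U$ is non-zero, then $K\cap U$
spans $U$, and $K^\vee\cap U^\perp$ has an interior point $\xi$ in
$U^\perp$. For $u\in K\cap\xi^\perp$, the form $\langle u,\cdot\rangle$ on
$U^\perp$ vanishes at $\xi$ and is non-negative near $\xi$, so $u\in U$.
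Thus $U$ is the span of the face $K\cap\xi^\perp$.

We show that $\rho_d$ extends additively to $C(V)$. On the group generated
by the indicator functions of closed convex polyhedra in $V$ there is a
homomorphism $\chi$ to $\Z$ which equals $1$ on every non-empty such
polyhedron \cite[Ch.~I, \S7]{Ba}. For $f\in C(V)$ and $u,\xi\in V$ put
\[
f_u(v)=\lim_{\varepsilon\to0+}f(u+\varepsilon v),\qquad
\mu_f(u,\xi)=f_u(0)-\chi\bigl(f_u\cdot1_{\{\langle\xi,\cdot\rangle=-1\}}\bigr).
\]
Then $\mu_f$ is additive in $f$. For $f=1_K$, the function $f_u$ is the
indicator function of $K+\R u$ if $u\in K$, and is zero otherwise. So
\[
\mu_{1_K}(u,\xi)=1_K(u)\,1_{K^\vee}(\xi)
\qquad\text{for }u\in U,\ \xi\in U^\perp .
\]
Therefore the term of $U$ is the integral over $\xi\in U^\perp$ of the class
of $\mu_f(\cdot,\xi)|_U$ in $P_d$. The integrand takes finitely many
values, and the integral is additive in $f$.

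The maps $\rho_d$ are invariant under isometries, so they are defined on
every $L_n$. Replacing $V$ by $V\oplus\R$ replaces $K^\vee$ by
$K^\vee\times\R$, so $\rho_d(tx)=\rho_d(x)$. For $x\in L_n$ we have
$\rho_n(x)=\bar x\otimes1$, where $\bar x$ is the image of $x$ in $P_n$.

If $t^ax=0$, then $\rho_d(x)=0$ for all $d$. We prove by induction on $n$
that any $x\in L_n$ with this last property has finite order. For $n=0$
this is clear. For $n>0$, the equality $\bar x\otimes1=0$ shows that
$\bar x$ has finite order. So $mx=ty$ for some $m\ge1$ and $y\in L_{n-1}$.
All the $\rho_d(y)$ vanish, so $y$ has finite order, and hence so does $x$.
\end{proof}

\end{document}
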